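# Nilpotent cohomological Hall algebras of the plane: commutativity by translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennecart proved that the seminilpotent and fully nilpotent cohomological Hall algebras of $\mathbf A^2$ are free commutative algebras. We give an elementary proof from the definition of the product. To compare $ab$ with $ba$, translate the support of $b$ by a parameter $c$. For $c\neq0$ all extensions split, so the two products agree, and we specialize to $c=0$. Jordan normal form then gives the degrees of the generators. We also give explicit generators and a direct proof of Hennecart's description of the equivariant algebras.

## 1. Introduction

Let $C_n$ be the variety of pairs $(x,y)$ of commuting complex $n\times n$ matrices. Let $C_n^{\rm SN}$ be the locus where $y$ is nilpotent, and $C_n^{\rm nil}$ the locus where both are. Throughout, $\bullet$ stands for SN or nil, and
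$$\epsilon=0\ \text{ for SN},\qquad \epsilon=1\ \text{ for nil}.$$
The cohomological Hall algebra (CoHA)
$$A^\bullet=\bigoplus_{n\ge0}H^{\rm BM}_*([C_n^\bullet/\mathrm{GL}_n],\mathbf Q)$$
is bigraded by the dimension $n$ and the cohomological degree, with $H^{\rm BM}_{-i}$ in degree $i$. The main theorem is the following.

**Theorem A** ([H, Theorems 1.1 and 1.2]). *The algebra $A^\bullet$ is commutative, and*
$$A^\bullet\cong \mathrm{Sym}(s\mathbf Q[s,u]),\qquad s^ku^l\ \text{ in bidegree }(k,\,2l+2\epsilon).$$
*Equip $A^\bullet$ with the factorization coproduct, or any coproduct making it a bigraded cocommutative bialgebra. Then the Lie algebra $\hat{\mathfrak g}^\bullet$ of primitive elements is the abelian Lie algebra $s\mathbf Q[s,u]$, and $A^\bullet\cong\mathbf U(\hat{\mathfrak g}^\bullet)$.*

It has an equivariant companion. Let $W^+_{1+\infty}=\bigoplus_{d\ge1}z^d\mathbf Q[D]$, with bracket
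$$[z^df(D),z^kg(D)]=z^{d+k}\big(f(D+k)g(D)-f(D)g(D+d)\big).$$
Let $\mathbf R^\bullet\subset W^+_{1+\infty}[t]$ be the Rees Lie algebra spanned by the $z^dD^at^i$ with $i\ge a+\epsilon$.

**Theorem B** ([H, Theorem 1.3]). *Let $\mathbf C^*$ scale $(x,y)$ with weights $(1,-1)$. The $\mathbf C^*$-equivariant version of $A^\bullet$ is isomorphic to $\mathbf U_{\mathbf Q[t]}(\mathbf R^\bullet)$. It has a cocommutative coproduct whose Lie algebra of primitive elements is $\mathbf R^\bullet$.*

### Previous proofs

I know of three approaches to commutativity.

1. Hennecart [H] compares perverse and cohomological degrees. The comparison is short, but it rests on the sheafified CoHA, the cohomological integrality theorem, the computation of the BPS sheaf, and the identification of the primitive elements in terms of that sheaf. The seminilpotent case also uses the degeneration theorem of Hennecart and Jindal [HJ]. His proof of Theorem B uses Davison's computation [D] of the CoHA without nilpotency conditions.
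2. Minets observed (see [H, §1.2]) that the fully nilpotent case follows from the presentation of CoHAs of surfaces by Mellit, Minets, Schiffmann and Vasserot [MMSV].
3. Jindal and Neguț [JN] identify the loop-nilpotent CoHA of any tripled quiver with a shuffle algebra defined by divisibility conditions, and deduce supercommutativity at $\hbar=0$. For the Jordan quiver this concerns the seminilpotent algebra.

### What is new

The theorems are Hennecart's; the contribution here is the proof. It treats both nilpotency conditions at once. It uses no perverse sheaves, vanishing cycles, integrality theorem, shuffle algebra, or previously computed CoHA.

Commutativity (§3) follows from one linear algebra lemma and one exact sequence. A dimension count (§4) then proves Theorem A as formulated in [H], where the coproduct is part of the statement.

The remaining sections are supplements. Section 5 gives explicit polynomial generators, so that even the existence of a coproduct need not be assumed. Section 6 proves Theorem B, and shows that the coproduct there is unique.

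The underlying ideas are classical. Moving two factors apart is the Eckmann–Hilton argument, or Beilinson–Drinfeld fusion; see [BFN, §3] for its use with Coulomb branches. Counting commuting pairs by Jordan type goes back to Feit and Fine [FF]. Separating monomials by their supports is in the spirit of Nakajima's and Grojnowski's work on Hilbert schemes and of the PBW theorem in [KV]. Tautological classes are used to control brackets in [D] and [MMSV].

## 2. The Hall product

### Conventions

Let $T=(\mathbf C^*)^2$ act by $(x,y)\mapsto(\tau_1x,\tau_2y)$, and let $S\subset T$ be a subtorus. Put $R_S=H^*_S(\mathrm{pt})$, and let $t_1,t_2\in R_S$ be the Chern classes of the characters $\tau_1,\tau_2$. Until §5 the reader may take $S=1$, so that $t_1=t_2=0$.

For a $G\times S$-variety $Y$, write $\mathsf H(Y/G)$ for its $G\times S$-equivariant Borel–Moore homology. It is graded so that the class of an invariant subvariety $K$ has degree $2(\dim G-\dim K)$. Put
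$$A^\bullet_{S,n}=\mathsf H(C_n^\bullet/\mathrm{GL}_n),\qquad A_S^\bullet=\bigoplus_n A^\bullet_{S,n}.$$

We use the formal properties of Borel–Moore homology ([CG, §2.6], [F, Ch. 19], [EG]). These are proper pushforward, smooth pullback (bijective for affine bundles), the long exact sequence of a closed subset, the Künneth formula, Poincaré duality, and induction $\mathsf H(Y/P)=\mathsf H((G\times_PY)/G)$.

An equivariant map $\mu:W\to V$ to a representation has a Gysin map $\mu^!:\mathsf H(W/G)\to\mathsf H(\mu^{-1}(0)/G)$. It is cap product with the pullback of the Thom class of $V$, and has the following standard properties.

- **(G1)** It commutes with proper pushforward, smooth pullback, other Gysin maps, and multiplication by cohomology classes.
- **(G2)** If $\mu$ is the projection $Z\times V\to V$, then $\mu^!$ is inverse to pullback from $Z$. If $W$ is smooth and $\mu$ is a submersion, then $\mu^![W]=[\mu^{-1}(0)]$.
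- **(G3)** If $i$ is the inclusion of $\mu^{-1}(0)$, then $\mu^!i_*$ is multiplication by the Euler class of $V$.

### The product

Let $n=d_1+\dots+d_r$ and $G=\mathrm{GL}_n$. Let $P=L\ltimes U$ be the block upper triangular subgroup, where $L=\prod\mathrm{GL}_{d_i}$, and put $\mathfrak n=\mathrm{Lie}\,U$.

Let $Y$ be an $L\times S$-variety with an equivariant map to $\prod C_{d_i}$. Write this map as $\eta\mapsto(x_\eta,y_\eta)$, a pair of block diagonal matrices. Define
$$E_Y=\{(\eta,x,y):\ x\in x_\eta+\mathfrak n,\ y\in y_\eta+\mathfrak n\},\qquad \mu=[x,y]:E_Y\to\mathfrak n,\qquad Z_Y=\mu^{-1}(0).$$
The group $P$ acts on $\eta$ through $L$, and on $x,y$ by conjugation. Since $U$ is contractible, the $L$- and $P$-equivariant homologies of $Y$ coincide. Pullback to $E_Y$ followed by $\mu^!$ gives a degree-preserving map
$$h_Y:\mathsf H(Y/L)\longrightarrow\mathsf H(Z_Y/P)=\mathsf H((G\times_PZ_Y)/G).$$
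By (G1), $h_Y$ is compatible with proper pushforward, open restriction and Gysin maps in $Y$.

For $Y=\prod C^\bullet_{d_i}$, conjugation gives a proper map $\pi:G\times_PZ_Y\to C_n^\bullet$, and
$$a_1\cdots a_r=\pi_*h_Y(a_1\boxtimes\dots\boxtimes a_r).\tag{1}$$
For $r=2$ this is the definition of the product, due to Schiffmann and Vasserot [SV]. The case $r>2$, needed only in §5, is the usual associativity computation: iterating the product imposes the equations $\mu=0$ one block column at a time.

Other conventions reverse the factors or insert a sign $(-1)^{d_1d_2}$. Neither affects the theorems. An enveloping algebra is isomorphic to its opposite, and the sign disappears on rescaling dimension $d$ by $(-1)^{d(d-1)/2}$.

**Lemma 1** (disjoint supports). *Suppose that for every $\eta\in Y$ the blocks of $y_\eta$ have pairwise disjoint spectra. Then $G\times_PZ_Y=G\times_LY$, and $h_Y$ is the induction isomorphism. The same holds with $x$ in place of $y$.*

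*Proof.* For $y\in y_\eta+\mathfrak n$, the eigenvalues of $\mathrm{ad}\,y$ on $\mathfrak n$ are differences of eigenvalues of distinct blocks, so they are nonzero. Hence, for fixed $(\eta,y)$, the map $x\mapsto[x,y]$ is an affine isomorphism $x_\eta+\mathfrak n\to\mathfrak n$. Therefore
$$Z_Y\cong\{(\eta,y):y\in y_\eta+\mathfrak n\},\qquad E_Y\cong Z_Y\times\mathfrak n,$$
with $\mu$ the second projection. By (G2), $h_Y$ is pullback along $Z_Y\to Y$.

The generalized eigenspaces of $y$ give the unique $y$-stable splitting of the flag. So $U$ acts simply transitively on $y_\eta+\mathfrak n$, and $Z_Y=P\times_LY$. The argument for $x$ is the same. ∎

## 3. Commutativity

**Proposition 2.** *For homogeneous $a,b\in A_S^\bullet$ of cohomological degrees $|a|,|b|$,*
$$ab-(-1)^{|a||b|}ba\in t_2A_S^\bullet.$$
*In particular, $A^\bullet$ is graded commutative.*

*Proof.* Let $a,b$ have dimensions $d,k$, and put $n=d+k$. Let $\mathbf A^1$ have coordinate $c$, scaled by $S$ in the same way as $y$. Define
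$$X=\{(x,y,c)\in C_n\times\mathbf A^1:\ \det(\lambda-y)=\lambda^d(\lambda-c)^k\},$$
requiring also that $x$ be nilpotent if $\bullet={\rm nil}$. The fibre over $c=0$ is $i:C_n^\bullet\hookrightarrow X$.

Map $Y=C_d^\bullet\times C_k^\bullet\times\mathbf A^1$ to $C_d\times C_k$ by
$$\big((x',y'),(x'',y''),c\big)\longmapsto\big((x',y'),(x'',y''+c)\big).$$
Then $Z_Y$ is a closed subvariety of $X$, so $G\times_PZ_Y\to X$ is proper. Let $\alpha\in\mathsf H(X/G)$ be the pushforward of $h_Y(a\boxtimes b\boxtimes[\mathbf A^1])$. Define $\beta$ from the same class on $Y$, but with the two blocks placed in the opposite order. By (G1) and (G2), the Gysin map of the function $c$ gives
$$c^!\alpha=ab,\qquad c^!\beta=(-1)^{|a||b|}ba.$$

Where $c\ne0$, the blocks $y'$ and $y''+c$ have disjoint spectra. By Lemma 1, both $\alpha$ and $\beta$ restrict there to the image of $a\boxtimes b\boxtimes[\mathbf A^1\setminus0]$ under the direct sum map
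$$[Y_{c\neq0}/(\mathrm{GL}_d\times\mathrm{GL}_k)]\longrightarrow[X_{c\ne0}/G].$$
This map does not depend on the order of the blocks, since the two orders are conjugate by a permutation matrix.

Thus $\alpha-\beta$ vanishes on $X_{c\neq0}$. By the long exact sequence, $\alpha-\beta=i_*\gamma$ for some $\gamma\in A^\bullet_{S,n}$. By (G3),
$$ab-(-1)^{|a||b|}ba=c^!i_*\gamma=t_2\gamma.\qquad∎$$

This proof works unchanged with integer coefficients.

## 4. The dimension count and Theorem A

**Proposition 3.** *The algebra $A^\bullet$ lies in even degrees. If $s^nq^i$ records bidegree $(n,2i)$, its Hilbert series is*
$$\prod_{k\ge1}\prod_{l\ge0}\frac1{1-s^kq^{l+\epsilon}}.\tag{2}$$

*Proof.* Here $S=1$. If all strata of a finite invariant stratification have even homology, the long exact sequences split and the Hilbert series add. Put $(q)_m=(1-q)\cdots(1-q^m)$, so that $H^*(B\mathrm{GL}_m)$ has series $1/(q)_m$.

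Let $y$ be nilpotent, with $m_k$ Jordan blocks of size $k$. Its centralizer is an algebra $\mathcal E$, with radical $J$, such that
$$\mathcal E/J=\prod_k\mathfrak{gl}_{m_k},\qquad \mathcal E^\times=\Big(\prod_k\mathrm{GL}_{m_k}\Big)\ltimes(1+J).$$

Put $V_m^{\rm SN}=\mathfrak{gl}_m$, and let $V_m^{\rm nil}$ be the nilpotent cone. We first show that
$$\mathsf H(V_m^\bullet/\mathrm{GL}_m)\ \text{ is even, with series }\ q^{\epsilon m}/(q)_m.\tag{3}$$
This is clear for $\mathfrak{gl}_m$. In the nilpotent cone, the orbit with stabilizer $\mathcal E^\times$ has even homology with series $q^{\dim\mathcal E}/\prod_k(q)_{m_k}$. At $q=1/p$, for $p$ prime, this equals $1/|\mathcal E^\times(\mathbf F_p)|$. There are $p^{m^2-m}$ nilpotent $m\times m$ matrices over $\mathbf F_p$ [FH]. So the sum over all orbits, at $q=1/p$, is
$$p^{m^2-m}/|\mathrm{GL}_m(\mathbf F_p)|=q^m/(q)_m.$$
Rational functions that agree at infinitely many points are equal, which proves (3).

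Now stratify $C_n^\bullet$ by the Jordan type of $y$. For fixed $y$, the matrix $x$ ranges over the preimage of $\prod_kV^\bullet_{m_k}$ in $\mathcal E$, and the stabilizer is $\mathcal E^\times$. The fibre $J$ and the group $1+J$ are affine spaces of equal dimension, so their degree shifts cancel. The homology of the stratum is therefore $\bigotimes_k\mathsf H(V^\bullet_{m_k}/\mathrm{GL}_{m_k})$.

Summing over all Jordan types gives
$$\prod_{k\ge1}\ \sum_{m\ge0}\frac{(s^kq^\epsilon)^m}{(q)_m}.$$
This equals (2), by Euler's identity $\sum_m v^m/(q)_m=\prod_{l\ge0}(1-vq^l)^{-1}$. ∎

**Proof of Theorem A.** By Propositions 2 and 3, $A^\bullet$ is even and commutative. The Milnor–Moore theorem [MM] says that a connected graded cocommutative bialgebra over $\mathbf Q$ is the enveloping algebra of its primitive elements. Since $\hat{\mathfrak g}^\bullet\subset A^\bullet$ is even and abelian,
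$$A^\bullet=\mathbf U(\hat{\mathfrak g}^\bullet)=\mathrm{Sym}(\hat{\mathfrak g}^\bullet).$$
The right side has Hilbert series $\prod_{k,i}(1-s^kq^i)^{-\dim\hat{\mathfrak g}^\bullet_{k,2i}}$. Such a product determines its exponents, by induction on $k$. Comparing with (2), $\hat{\mathfrak g}^\bullet$ has one basis vector in each bidegree $(k,2l+2\epsilon)$ with $k\ge1$, $l\ge0$, and no others. ∎

## 5. Explicit generators, without a coproduct

Let $O_d$ be the orbit of regular nilpotent $d\times d$ matrices, and let $C_d^{\bullet,\rm reg}\subset C_d^\bullet$ be the open set where $y\in O_d$. There $x$ is a polynomial in $y$, with zero constant term if $\bullet={\rm nil}$. So $C_d^{\bullet,\rm reg}$ is a vector bundle over $O_d$, of total dimension $d^2-\epsilon$. Let $K_d^\bullet$ be its closure, and put
$$e_d^\bullet=[K_d^\bullet],\qquad p^\bullet_{d,l}=u^le_d^\bullet\qquad(d\ge1,\ l\ge0),$$
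where $u$ is the first Chern class of the standard representation of $\mathrm{GL}_d$. The class $p^\bullet_{d,l}$ has bidegree $(d,2l+2\epsilon)$.

Adding scalars to $x$ gives $K_d^{\rm SN}\cong\mathbf A^1\times K_d^{\rm nil}$. In particular, $x$ has a single eigenvalue at each point of $K_d^{\rm SN}$. Pushforward $\iota:A_S^{\rm nil}\to A_S^{\rm SN}$ is an algebra homomorphism by (G1), and this product decomposition gives
$$\iota(p^{\rm nil}_{d,l})=t_1\,p^{\rm SN}_{d,l}.\tag{4}$$

**Proposition 4.** *Fix a total order on the pairs $(d,l)$. For every $S$, the ordered monomials in the $p^\bullet_{d,l}$ form an $R_S$-basis of $A_S^\bullet$.*

*Proof.* The spectral sequence $R_S\otimes A^\bullet\Rightarrow A^\bullet_S$ degenerates by parity. So $A_S^\bullet$ is free over $R_S$, and a homogeneous family is a basis exactly when its image in $A^\bullet$ is one. The monomials are counted by (2). It therefore suffices to prove their linear independence for one choice of $S$.

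*Seminilpotent case, with $S=1$.* Suppose there is a nontrivial linear relation in dimension $n$. Choose a monomial $p_{d_1,l_1}\cdots p_{d_r,l_r}$ occurring in it with $r$ maximal, and choose disjoint open discs $B_1,\dots,B_r\subset\mathbf C$.

Let $\Omega\subset C_n^{\rm SN}$ consist of the pairs such that, for each $i$, the matrix $x$ has $d_i$ eigenvalues in $B_i$ counted with multiplicity, and $y$ is regular on the corresponding spectral subspace. This set is open in the classical topology, and
$$\Omega=G\times_L\prod_i\big(B_i\times C_{d_i}^{\rm nil,reg}\big).$$
The $i$-th factor is smooth and retracts equivariantly onto $O_{d_i}$, whose stabilizers are $\mathbf C^*$ times a unipotent group. Hence $\mathsf H(\Omega/G)=\mathbf Q[u_1,\dots,u_r]$, where $u_i$ is the class $u$ of the $i$-th factor.

Take any monomial $p_{d'_1,l'_1}\cdots p_{d'_{r'},l'_{r'}}$ in the relation, and compute it by (1) with $Y=\prod_jK^{\rm SN}_{d'_j}$. Each of the $r'\le r$ blocks of $x$ has a single eigenvalue. Over $\Omega$ these eigenvalues must meet all $r$ discs. So $r'=r$, and the $j$-th eigenvalue lies in $B_{\sigma(j)}$ for a permutation $\sigma$ with $d_{\sigma(j)}=d'_j$ for all $j$.

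By Lemma 1, $\pi^{-1}(\Omega)$ is a disjoint union of copies of $\Omega$, one for each such $\sigma$. The monomial therefore restricts on $\Omega$ to the possibly empty sum
$$\sum_\sigma\prod_ju_{\sigma(j)}^{l'_j}.$$
The term $u_1^{l_1}\cdots u_r^{l_r}$ occurs here exactly when the multisets $\{(d'_j,l'_j)\}$ and $\{(d_i,l_i)\}$ agree. So exactly one monomial in the relation contributes to this term, a contradiction.

*Fully nilpotent case, with $S=T$.* By (4), $\iota$ sends an ordered monomial of length $r$ to $t_1^r$ times the corresponding seminilpotent monomial. These images are independent over $R_T=\mathbf Q[t_1,t_2]$, by the first case. ∎

Together with Proposition 2, this gives
$$A^\bullet=\mathbf Q[\,p^\bullet_{d,l}:d\ge1,\ l\ge0\,].$$
This is the algebra isomorphism of Theorem A, with $s^du^l\mapsto u^le_d^\bullet$, obtained without any coproduct.

## 6. Proof of Theorem B

Now let $S=\{(\tau,\tau^{-1})\}$ and $t=t_1=-t_2$. Put
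$$\mathfrak g_d^\bullet=\mathbf Q[t,u]\,e_d^\bullet,\qquad\mathfrak g^\bullet=\bigoplus_{d\ge1}\mathfrak g^\bullet_d.$$
We omit the superscript SN. By Proposition 4, both $A_S$ and $A_S/\mathfrak g$ are free over $\mathbf Q[t]$. We will show that $\mathfrak g$ is a Lie subalgebra isomorphic to $\mathbf R$.

Setting $w=tD$ gives $\mathbf R=\bigoplus_{d\ge1}z^d\mathbf Q[t,w]$ and $\mathbf R^{\rm nil}=t\mathbf R$. The bracket is the commutator of the associative product
$$z^df(w)\cdot z^kg(w)=z^{d+k}f(w+kt)\,g(w).\tag{5}$$

**Lemma 5.** *Restriction to the regular loci gives a multiplicative $\mathbf Q[t]$-linear map $\rho:\bigoplus_{d\ge1}A_{S,d}\to\mathbf R$. It maps $\mathfrak g$ bijectively onto $\mathbf R$.*

*Proof.* The stabilizer in $\mathrm{GL}_d\times S$ of a point of $O_d$ is an extension of $\mathbf C^*\times S$ by a unipotent group. So $\mathsf H(C_d^{\rm reg}/\mathrm{GL}_d)=z^d\mathbf Q[t,w]$, where $z^d$ denotes the fundamental class and $w=c_1(\operatorname{coker}y)$. This defines $\rho$.

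Since $y$ has weight $-t$, the line bundle $\operatorname{im}y^j/\operatorname{im}y^{j+1}$ has class $w+jt$. The Chern roots of the standard representation thus restrict to
$$w,\ w+t,\ \dots,\ w+(d-1)t.\tag{6}$$
In particular $u$ restricts to $dw+\binom d2t$, which proves the bijectivity.

For multiplicativity, take $Y=C^{\rm SN}_d\times C^{\rm SN}_k$, and let $E^\circ\subset E_Y$ be the open set where $y$ is regular. Both blocks of $y$ are then regular, so $E^\circ$ is smooth. For fixed $y$, the allowed $x$ form a vector space of dimension $d+k+dk$. On it $\mu$ is linear, with kernel $\mathbf C[y]$ of dimension $d+k$. As $\dim\mathfrak n=dk$, the map $\mu$ is a submersion on $E^\circ$, and (G2) applies.

Moreover, $\pi$ is an isomorphism over $C^{\rm reg}_{d+k}$. Indeed, $\operatorname{im}y^k$ is the only $y$-stable subspace of dimension $d$, and it is $x$-stable. The classes $w$ of this subspace and of the quotient are $w+kt$ and $w$ respectively. This gives (5). ∎

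**Lemma 6.** *For $d\ge1$ we have $[e_1,e_d]=0$ and $[ue_1,e_d]=d\,t\,e_{d+1}$ in $A_S$.*

*Proof.* Work first in $A_T^{\rm nil}$. Commutators are divisible by $t_2$, by Proposition 2. They are divisible by $t_1$, by the same proof with $x$ translated instead of $y$. By freeness they are divisible by $t_1t_2$.

By Proposition 4, $A^{\rm nil}_{T,d+1}$ is zero in degree $0$ and equals $\mathbf Qe^{\rm nil}_{d+1}$ in degree $2$. Comparing degrees gives
$$[e_1^{\rm nil},e_d^{\rm nil}]=0,\qquad[ue_1^{\rm nil},e_d^{\rm nil}]\in\mathbf Q\,t_1t_2\,e^{\rm nil}_{d+1}.$$
Apply $\iota$, cancel $t_1^2$, and restrict to $S$. We get $[e_1,e_d]=0$ and $[ue_1,e_d]\in\mathbf Q\,te_{d+1}$. Lemma 5 determines the constant, since $[zw,z^d]=d\,t\,z^{d+1}$. ∎

**Lemma 7.** *For $d\ge1$ we have $[\mathfrak g_1,\mathfrak g_d]=t\,\mathfrak g_{d+1}$.*

*Proof.* The ring $\Lambda_n=H^*_{\mathrm{GL}_n\times S}(\mathrm{pt})$ consists of the symmetric polynomials over $\mathbf Q[t]$ in the Chern roots $\xi_1,\dots,\xi_n$. It acts on $A_{S,n}$. We prove the lemma by induction, together with the assertion that $\mathfrak g_d$ is $\Lambda_d$-stable. That assertion is clear for $d=1$.

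Assume that $\mathfrak g_d$ is $\Lambda_d$-stable. Use $\rho$ to identify $M=\mathfrak g_1\otimes_{\mathbf Q[t]}\mathfrak g_d$ with $\mathbf Q[t,v,w]$, where $v$ is the variable of the first factor. By (6), the ring $\Lambda_{d+1}\subset\Lambda_1\otimes_{\mathbf Q[t]}\Lambda_d$ acts on $M$ by evaluation at $(v,w,w+t,\dots,w+(d-1)t)$.

By (G1) and the projection formula, the product in either order is $\Lambda_{d+1}$-linear. So is the commutator $\kappa:M\to A_{S,d+1}$. By Lemma 6,
$$\kappa(1)=0,\qquad\kappa(v)=d\,t\,e_{d+1}.$$
It suffices to show that $\kappa(M)=t\mathfrak g_{d+1}$. Indeed, $\kappa(M)$ is $\Lambda_{d+1}$-stable, so cancelling $t$ then shows that $\mathfrak g_{d+1}$ is too.

*Case $d\ge2$.* We claim that $M=\Lambda_{d+1}\cdot1+\mathbf Q[t,u]\,v$, where $u=\sum\xi_i\in\Lambda_{d+1}$. By the graded Nakayama lemma, we may check this modulo $(t,u)$. There $M$ becomes $\mathbf Q[w]$, with $v=-dw$. The second and third power sums become $(d^2+d)w^2$ and $(d-d^3)w^3$. Both are nonzero, and monomials in $w^2,w^3$ give every $w^j$ with $j\ne1$. This proves the claim, and applying $\kappa$ gives $\kappa(M)=t\mathfrak g_{d+1}$.

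*Case $d=1$.* Here $M=\Lambda_2+\Lambda_2v$, so $\kappa(M)=t\Lambda_2e_2$. Put
$$\theta=(\xi_1-\xi_2+t)(\xi_1-\xi_2-t).$$
Then $\Lambda_2=\mathbf Q[t,u,\theta]$, so it suffices to show that $\theta e_2=0$.

For the Borel subgroup $P\subset\mathrm{GL}_2$, the map $\mathrm{GL}_2\times_P(\mathfrak n\oplus\mathfrak n)\to K_2^{\rm nil}$ is proper and birational. Its source is a vector bundle over $\mathbf P^1$ with Euler class $\theta$. So $\theta e_2^{\rm nil}$ is the pushforward of the class of the zero section. This vanishes, because the zero section is contracted to a point. By (4), $\theta e_2=0$. ∎

**Proof of Theorem B.** Let $N=\{a\in A_S:[a,\mathfrak g]\subset\mathfrak g\}$. This is a Lie subalgebra. Since $A_S/\mathfrak g$ is torsion-free, $ta\in N$ implies $a\in N$. By Lemma 7, $N$ contains $\mathfrak g_1$, and then every $\mathfrak g_d$ by induction.

So $\mathfrak g$ is a Lie subalgebra, and Lemma 5 gives $\mathfrak g\cong\mathbf R$. By (4) and Proposition 4, $\iota$ is injective and maps $\mathfrak g^{\rm nil}$ onto $t\mathfrak g$. Hence $\mathfrak g^{\rm nil}$ is a Lie subalgebra isomorphic to $t\mathbf R=\mathbf R^{\rm nil}$.

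The natural map $\mathbf U_{\mathbf Q[t]}(\mathfrak g^\bullet)\to A_S^\bullet$ sends the Poincaré–Birkhoff–Witt basis to the basis of Proposition 4, so it is an isomorphism. The standard coproduct of the enveloping algebra is cocommutative. Its primitive elements are exactly $\mathfrak g^\bullet$, since $\mathfrak g^\bullet$ is free over the $\mathbf Q$-algebra $\mathbf Q[t]$.

Finally, consider any $\mathbf Q[t]$-bialgebra structure on $A_S^\bullet$ that is graded by dimension. The grading forces $\mathfrak g_1^\bullet$ to be primitive. Primitive elements are closed under brackets and, by freeness, under division by $t$. Lemma 7 and (4) give $[\mathfrak g^\bullet_1,\mathfrak g^\bullet_d]=t^{1+\epsilon}\mathfrak g^\bullet_{d+1}$, so all of $\mathfrak g^\bullet$ is primitive. The coproduct is therefore the standard one. In particular, our coproduct is the factorization coproduct used in [H]. ∎
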